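\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eee}{\mathrm e}
\newcommand{\dint}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M_1(\R)}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}

\title{\bf The spectrum of the SYK model\\ -- large deviations beyond the quadratic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
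\maketitle

\begin{abstract}
\small
Let $H_n$ be the Sachdev--Ye--Kitaev Hamiltonian of $n$ Majorana fermions with $q$-body interactions and $N=\binom nq$ independent Gaussian couplings, and let $\mu_n$ be its empirical spectral distribution. For fixed even $q$, the measures $\mu_n$ are known to converge to the standard Gaussian law. Feng, Tian, and Wei proved a large deviation principle for $q=2$ and left the case $q\geq3$ open. We prove a large deviation principle at speed $N$ for every fixed $q$. For even $q$ the rate function is
\[
I(\mu)=\frac12\Big(\int\lambda^2\,\mu(\dint\lambda)-1-\log s(\mu)\Big),
\]
where $s(\mu)$ is the supremum of all $s$ such that $\mu=\nu*\mathcal N(0,s)$ for a limit $\nu$ of spectral distributions of deterministic $q$-body Hamiltonians. For odd $q$ a spectral gap takes the place of the Gaussian factor. In the range $1\ll q\ll\sqrt n$ we obtain fully explicit rate functions, which depend on the arithmetic of $q$. For fixed $q$ we also treat arbitrary sub-Gaussian couplings.
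\end{abstract}

\section{Introduction and main results}

The Sachdev--Ye--Kitaev (SYK) model is a system of fermions with random all-to-all interactions, which has become a standard model of quantum chaos and holography (see, e.g., \cite{SY,MS,Cotler}). Viewed as a random matrix, it has size $2^{n/2}$ but only $\binom nq$ independent parameters. No formula for the joint law of its eigenvalues is available in general, so the approach of Ben Arous and Guionnet \cite{BAG} to large deviations does not apply. For a closely related quantum spin glass, Erd\H os and Schr\"oder \cite{ES} showed that the limiting spectral distribution changes from Gaussian to semicircular when $q$ is of order $\sqrt n$. The SYK model itself was studied by Feng, Tian, and Wei, who proved the corresponding law of large numbers in \cite{FTW1} and a central limit theorem in \cite{FTW2}. In \cite{FTW3} they obtained a large deviation principle for $q=2$ and Gaussian couplings, where the spectrum is determined by that of an antisymmetric $n\times n$ matrix. For $q\geq3$, which includes the standard model $q=4$, they proved a concentration inequality and left the large deviation principle open. We know of no later solution for any $q\geq 3$.

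In this paper, we solve this problem for every fixed $q$, using the idea by which Johnston, Kabluchko, and Prochno \cite{JKP} found the large deviations of random projections of the cube (see also \cite{KP}). To fix notation, let $n$ be even and let $\gamma_1,\ldots,\gamma_n$ be Hermitian matrices of size $2^{n/2}$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For $D=\{i_1<\ldots<i_k\}$ put $\gamma_D:=\gamma_{i_1}\cdots\gamma_{i_k}$. Let $2\leq q\leq n$ and $N:=\binom nq$. We index the coordinates of $x\in\R^N$ by the $q$-element sets $A\subset\{1,\ldots,n\}$ and define the Hermitian matrix
\[
H(x):=\sum_{|A|=q}x_A\Psi_A,\qquad \Psi_A:=\ii^{\lfloor q/2\rfloor}\gamma_A .
\]
Its empirical spectral distribution is denoted by $\mu_x$. The SYK Hamiltonian and its spectral distribution are
\[
H_n:=H(X),\qquad \mu_n:=\mu_X,\qquad X:=N^{-1/2}(J_A)_{|A|=q},
\]
where the couplings $J_A$ are independent with a common law $\rho$ of mean $0$ and variance $1$.

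If $q^2/n\to0$, two typical sets $A$ and $B$ are disjoint, so that $\Psi_A$ and $\Psi_B$ commute for even $q$ and anticommute for odd $q$. Accordingly, $\mu_n$ converges to $\mathcal N(0,1)$ in the first case and to $\frac12(\delta_{-1}+\delta_1)$ in the second, see \cite{FTW1}. Special couplings give quite different spectra. For instance, if $q=4$, a sum of three commuting terms can have the skewed distribution $\frac34\delta_{-1}+\frac14\delta_3$. Our results determine which spectra occur with probability $\eee^{-O(N)}$, and at what rate.

\subsection{Main results}

We equip the space $\cM$ of probability measures on $\R$ with the weak topology and write $m_2(\mu):=\int\lambda^2\mu(\dint\lambda)$. For $\nu\in\cM$ and $s\geq0$ define
\[
\nu^{(s)}:=\begin{cases}\text{Law}\big(Y+\sqrt s\,Z\big),& q\text{ even},\\[2pt] \text{Law}\big(V\sqrt{Y^2+s}\,\big),& q\text{ odd},\end{cases}
\]
where $Y\sim\nu$, the standard Gaussian $Z$, and the uniform sign $V$ are independent. Given a set $\cK$ of laws with finite variance, put
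\begin{equation}\label{eq:rate}
I_\cK(\mu):=\frac12\big(m_2(\mu)-1-\log s_\cK(\mu)\big),\qquad
s_\cK(\mu):=\sup\big\{s>0:\mu=\nu^{(s)}\text{ for some }\nu\in\cK\big\},
\end{equation}
with $I_\cK(\mu):=+\infty$ if $\mu$ has no such representation. Let $\cK_q$ be the weak closure of the set of all measures $\mu_x$, where $q$ is fixed and $n$ and $x$ are arbitrary. We shall see that its elements have finite variance.

\begin{thmalpha}\label{thm:A}
Fix $q\geq2$ and let the couplings be standard Gaussian. Then $(\mu_n)$ satisfies a large deviation principle on $\cM$ at speed $N=\binom nq$ with the good rate function $I_{\cK_q}$.
\end{thmalpha}

For $q=2$, the set $\cK_2$ consists of the laws of Rademacher series plus an independent Gaussian, and we recover the result of \cite{FTW3}. For larger $q$ we have no such parametrization. However, the rate can be read off in many cases. If $q$ is even and $\nu\in\cK_q$ has bounded support, then $\nu$ has no Gaussian factor, and so the rate of $\nu*\mathcal N(0,s)$ is $\frac12(m_2(\nu)+s-1-\log s)$.

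When $q$ grows, the rate function becomes explicit. Let $\cS$ and $\cC$ be the sets of symmetric, respectively centered, laws with finite variance. Let $\sigma^2(\mu)$ be the supremum of all $s\geq0$ for which $\mathcal N(0,s)$ is a convolution factor of $\mu$.

\begin{thmalpha}\label{thm:B}
Let the couplings be standard Gaussian and let $q=q_n\to\infty$ with $q_n^2/n\to0$. In each of the following cases, $(\mu_n)$ satisfies a large deviation principle on $\cM$ at speed $\binom n{q_n}$ with a good rate function $I$, which is $+\infty$ outside the indicated set.
\begin{itemize}
\item[(i)] If all $q_n$ are odd, then $I(\mu)=\frac12(m_2(\mu)-1)-\log\operatorname{dist}(0,\operatorname{supp}\mu)$ for $\mu\in\cS$.
\item[(ii)] If $q_n\equiv2\pmod4$ for all $n$, then $I(\mu)=\frac12(m_2(\mu)-1-\log\sigma^2(\mu))$ for $\mu\in\cS$.
\item[(iii)] If each power of $2$ divides $q_n$ for all large $n$, then $I(\mu)=\frac12(m_2(\mu)-1-\log\sigma^2(\mu))$ for $\mu\in\cC$.
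\end{itemize}
Moreover, if the $q_n$ are only assumed to be even, then the spectral distributions of $H_n\oplus(-H_n)$ satisfy the large deviation principle in (ii).
\end{thmalpha}

The rate functions in (ii) and (iii) differ. Hence, if $q_n$ alternates between these two cases, then $(\mu_n)$ converges to $\mathcal N(0,1)$ but satisfies no large deviation principle at speed $\binom n{q_n}$. Two cases remain open: the unsymmetrized measure for growing multiples of $4$ not covered by (iii), and the range in which $q_n^2/n$ does not tend to $0$.

For fixed $q$ the couplings need not be Gaussian. A \emph{profile} of size $n$ is a family $\pi=(\pi_A)_{|A|=q}$ of laws on $\R$ with means $m_A$ and finite variances $v_A$. We set
\[
y(\pi):=N^{-1/2}(m_A)_A,\qquad s(\pi):=\frac1N\sum_Av_A,\qquad \mu[\pi]:=\mu_{y(\pi)}^{(s(\pi))},\qquad c(\pi):=\frac1N\sum_A\Ent(\pi_A|\rho),
\]
where $\Ent$ denotes relative entropy.

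\begin{thmalpha}\label{thm:C}
Fix $q\geq2$ and assume that $\int\eee^{au^2}\rho(\dint u)<\infty$ for some $a>0$. Then $(\mu_n)$ satisfies a large deviation principle on $\cM$ at speed $N$ with the good rate function
\[
I^\rho(\mu):=\inf\Big\{\liminf_{j\to\infty}c(\pi_j):\ \pi_j\text{ are profiles of sizes }n_j\to\infty\text{ and }\mu[\pi_j]\to\mu\Big\}.
\]
\end{thmalpha}

This rate function is not universal. For couplings $\pm1$ all its finite values are at most $\log2$, whereas $I_{\cK_q}$ takes arbitrarily large finite values.

We now describe the method. In \cite{JKP}, a coefficient vector is placed in a topology so weak that part of its Euclidean norm can be lost in the limit, and the lost part reappears in the characteristic function as a Gaussian factor. This topology only involves the largest coordinates, whose positions can be chosen in subexponentially many ways. A sequence space of the same type appears, after diagonalization, in the earlier paper \cite{FTW3}. For $q\geq3$ there is no diagonalization, and our main task is to construct a topology with these two properties. This is done in Section~\ref{subsec:passing}. We divide the characteristic function by its Gaussian factor, show that the quotient has a small Hessian, and deduce that it has only $\eee^{o(N)}$ essentially different gradients.

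The large deviation bounds follow in Section~\ref{subsec:LDP}. The principle that a small set of gradients leads to a mean-field formula is due to Chatterjee and Dembo \cite{CD}; see also \cite{Eldan,Austin}, and \cite{BM} for a Hilbert--Schmidt condition on quadratic forms. We implement it through an energy increment in the style of Frieze and Kannan \cite{FK}. For $q=2$, Theorem~\ref{thm:C} is related to the work of Chatterjee and Varadhan \cite{CV} on eigenvalues of order $n$ of random symmetric matrices.

\section{Notation and Preliminaries}

Throughout, $n\to\infty$ along the even integers, the parity of $q=q_n\geq2$ is constant,
\[
\eps_n:=q^2/n\to0,\qquad\text{and}\qquad \kappa:=\log\int\eee^{au^2}\rho(\dint u)<\infty\quad\text{for some }a>0.
\]
We write $\|\cdot\|_2$ for the Euclidean norm and $B_R$ for the closed centered ball of radius $R$ in $\R^N$. The operator norm and the unnormalized Hilbert--Schmidt norm are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$. We fix a metric $d$ for weak convergence on $\cM$.

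Let $\tau$ be the normalized trace on matrices of size $2^{n/2}$ and $\|W\|_\tau^2:=\tau(W^*W)$. The matrices $\gamma_D$, $D\subset\{1,\ldots,n\}$, form an orthonormal basis for this norm. The $\Psi_A$ are Hermitian and unitary, and
\begin{equation}\label{eq:comm}
\Psi_A\Psi_B=(-1)^{q+|A\cap B|}\Psi_B\Psi_A .
\end{equation}
In particular, $\mu_x$ is centered and $m_2(\mu_x)=\|x\|_2^2$. The moments $\tau(H(x)^k)$ are determined by the anticommutation relations and by $\tau(\gamma_D)=0$ for $D\neq\emptyset$, so adding unused fermions does not change $\mu_x$. The $k$-th moment is real, is a real multiple of $\ii^{k\lfloor q/2\rfloor}$, and vanishes if $kq$ is odd. Therefore,
\begin{equation}\label{eq:sym}
\mu_x\text{ is symmetric whenever }4\nmid q.
\end{equation}
For odd $q$, all measures below are symmetric. For $t\in\R$ define
\[
\widehat\mu(t):=\int\eee^{\ii t\lambda}\mu(\dint\lambda)\quad(q\text{ even}),\qquad\quad
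\widehat\mu(t):=\int\eee^{-t^2\lambda^2/2}\mu(\dint\lambda)\quad(q\text{ odd}).
\]
In both cases $\mu$ is determined by the values of $\widehat\mu$ at rational points, the map $(\nu,s)\mapsto\nu^{(s)}$ is continuous, and
\begin{equation}\label{eq:dust}
\widehat{\nu^{(s)}}(t)=\eee^{-st^2/2}\,\widehat\nu(t),\qquad m_2(\nu^{(s)})=m_2(\nu)+s.
\end{equation}
We shall need the following case of the fermionic hypercontractive inequality of Carlen and Lieb \cite{CL}.

\begin{proposition}\label{prop:hyper}
For all $n$, $q$, and $x$, we have $\tau(H(x)^4)\leq9^q\|x\|_2^4$.
\end{proposition}

Our reference for large deviations is \cite{DZ}.

\begin{df}
Random elements $\xi_n$ of $\cM$ satisfy a large deviation principle (LDP) at speed $N$ with good rate function $I:\cM\to[0,\infty]$ if $I$ has compact sublevel sets and
\[
\liminf_{n\to\infty}\frac1N\log\Pro[\xi_n\in O]\geq-\inf_OI,\qquad \limsup_{n\to\infty}\frac1N\log\Pro[\xi_n\in F]\leq-\inf_FI
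\]
for all open sets $O$ and closed sets $F$. They are exponentially tight if for each $b>0$ there is a compact set $K$ with $\Pro[\xi_n\notin K]\leq\eee^{-bN}$ for large $n$.
\end{df}

The next statement reduces an LDP to estimates for small balls (see \cite[Theorem 4.1.11 and its proof, Lemma 1.2.18]{DZ}).

\begin{proposition}\label{prop:local}
Let $(\xi_n)$ be exponentially tight and $I:\cM\to[0,\infty]$. If
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1N\log\Pro[d(\xi_n,\mu)<\delta]\leq-I(\mu)\qquad\text{for all }\mu,
\]
then the upper bound holds for all closed sets. If also $\liminf_n\frac1N\log\Pro[\xi_n\in O]\geq-I(\mu)$ for all $\mu$ and all open $O\ni\mu$, then the LDP holds with good rate function $I$.
\end{proposition}

The sequence $(\mu_n)$ is exponentially tight, since the sets $\{m_2\leq R^2\}$ are compact and, by Markov's inequality,
\begin{equation}\label{eq:tight}
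\Pro[\|X\|_2>R]\leq\eee^{-N(aR^2-\kappa)}.
\end{equation}
Finally, the entropy inequality $a\int u^2\pi_A(\dint u)\leq\Ent(\pi_A|\rho)+\kappa$ shows that every profile satisfies
\begin{equation}\label{eq:bounded}
a\big(\|y(\pi)\|_2^2+s(\pi)\big)\leq c(\pi)+\kappa .
\end{equation}

\section{Proof of Theorem \ref{thm:A}}

The propositions and lemmas of this section allow $q$ to grow, subject to $\eps_n\to0$. They will also be used for Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Passing to a weaker topology}\label{subsec:passing}

The following proposition provides the substitute for coordinatewise convergence.

\begin{proposition}\label{prop:topology}
There are finite symmetric sets $\cG_n$ of unit vectors in $\R^N$ with $\log|\cG_n|=o(N)$ such that the seminorms
\[
\|z\|_*:=\max_{g\in\cG_n}\langle g,z\rangle
\]
have the following property. If $x_n,y_n\in\R^N$ have bounded Euclidean norms, $s_n\geq0$, and
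\[
\|x_n-y_n\|_*\to0,\qquad \|x_n\|_2^2-\|y_n\|_2^2-s_n\to0
\]
along some subsequence, then $d\big(\mu_{x_n},\mu_{y_n}^{(s_n)}\big)\to0$ along this subsequence.
\end{proposition}

Its proof rests on two lemmas about the functions
\[
F_t(x):=\eee^{t^2\|x\|_2^2/2}\,\widehat{\mu_x}(t),\qquad x\in\R^N.
\]
The first one says that the Gaussian factor cancels almost all of the Hessian.

\begin{lemma}\label{lem:hessian}
For each $t\in\R$ there is a constant $C=C(t)$ such that, for all large $n$ and all $x\in\R^N$,
\[
\|\nabla F_t(x)\|_2+\|\nabla^2F_t(x)\|_\op+\frac{\|\nabla^2F_t(x)\|_\HS}{\sqrt{N\eps_n}}\leq C\eee^{C\|x\|_2^2}.
\]
\end{lemma}

\begin{proof}
Write $H=H(x)$, $U_u=\eee^{\ii uH}$, and $f_u(x)=\tau(U_u)$. By Duhamel's formula,
\[
\partial_Af_u=\ii u\,\tau(\Psi_AU_u),\qquad \partial_B\partial_Af_u=\tau(\Psi_BR_A),\qquad R_A:=-u^2\int_0^1U_{(1-r)u}\Psi_AU_{ru}\,\dint r.
\]
The $\Psi_A$ are orthonormal, and multiplication by a unitary matrix preserves $\|\cdot\|_\tau$. Hence,
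\begin{equation}\label{eq:crude}
\|\nabla f_u\|_2\leq|u|,\qquad\|\nabla^2f_u\|_\op\leq u^2.
\end{equation}

Let $\E_A$ and $\Pro_A$ refer to a uniformly chosen $q$-element set $A$. By \eqref{eq:comm},
\[
\Psi_AH\Psi_A=(-1)^qH^A,\qquad H^A:=\sum_B(-1)^{|A\cap B|}x_B\Psi_B .
\]
Since $\Pro_A[A\cap B\neq\emptyset]\leq\eps_n$, we have $\E_A\|H^A-H\|_\tau^2\leq4\eps_n\|x\|_2^2$. Now use $\Psi_AU_{ru}=\exp(\ii(-1)^qruH^A)\Psi_A$ together with the bound $\|\eee^{\ii K}-\eee^{\ii K'}\|_\tau\leq\|K-K'\|_\tau$ for Hermitian $K,K'$. This gives
\begin{equation}\label{eq:move}
\E_A\|R_A-W_u\Psi_A\|_\tau^2\leq4u^6\eps_n\|x\|_2^2,\qquad W_u:=-u^2\int_0^1U_{(1-r+(-1)^qr)u}\,\dint r .
\end{equation}

The matrix $W_u$ does not depend on $A$. Expand it as $W_u=\sum_Dw_D\gamma_D$, so that $w_\emptyset=\tau(W_u)$ and $\sum_D|w_D|^2\leq u^4$. The product $\gamma_D\Psi_A$ is a unimodular multiple of $\gamma_{D\triangle A}$, and $|D\triangle A|=q$ holds exactly when $|A\cap D|=|D|/2$. As $\E_A|A\cap D|=q|D|/n$, Markov's inequality bounds the probability of this event by $2q/n\leq\eps_n$ for every $D\neq\emptyset$. Therefore,
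\[
\E_A\sum_B\big|\tau(\Psi_BW_u\Psi_A)-\tau(W_u)\delta_{AB}\big|^2=\sum_{D\neq\emptyset}|w_D|^2\,\Pro_A\big[|A\cap D|=|D|/2\big]\leq u^4\eps_n.
\]
Together with \eqref{eq:move} and Bessel's inequality, this yields
\begin{equation}\label{eq:scalar}
\|\nabla^2f_u-\tau(W_u)\,\mathrm{Id}\|_\HS\leq\sqrt{N\eps_n}\,\big(u^2+2|u|^3\|x\|_2\big).
\end{equation}

Put $h(x):=\widehat{\mu_x}(t)$. If $q$ is even, then $h=f_t$ and $\tau(W_t)=-t^2h$. If $q$ is odd, then $h=\E f_{tZ}$ with $Z$ standard Gaussian, and $W_u$ is the function $-u\sin(u\lambda)/\lambda$ evaluated at $H$. Since $\E[tZ\sin(tZ\lambda)]/\lambda=t^2\eee^{-t^2\lambda^2/2}$, we get $\E\,\tau(W_{tZ})=-t^2h$. In both cases, \eqref{eq:crude} and \eqref{eq:scalar} show that $|h|$, $\|\nabla h\|_2$, and $\|\nabla^2h\|_\op$ are bounded in terms of $t$, and that
\[
\|\nabla^2h+t^2h\,\mathrm{Id}\|_\HS\leq C(t)\sqrt{N\eps_n}\,(1+\|x\|_2).
\]
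Finally, $\nabla F_t=\eee^{t^2\|x\|_2^2/2}(\nabla h+t^2hx)$ and
\[
\nabla^2F_t=\eee^{t^2\|x\|_2^2/2}\Big(\nabla^2h+t^2h\,\mathrm{Id}+t^2x\otimes\nabla h+t^2\nabla h\otimes x+t^4h\,x\otimes x\Big).
\]
The last three terms have rank at most one, and $N\eps_n\geq1$ for large $n$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:net}
Fix $t\in\R$ and $R,\delta>0$. Then the set $\{\nabla F_t(x):x\in B_R\}$ contains a $\delta$-net of cardinality $\eee^{o(N)}$.
\end{lemma}

\begin{proof}
We show that adding Gaussian noise of any fixed size hardly changes the gradient. Fix $L>0$, let $G\sim\mathcal N(0,N^{-1}\mathrm{Id})$, and write $F=F_t$ and $\overline F(x):=\E F(x+LG)$. Constants in $O(\cdot)$ may depend on $t,R,L$. For any fixed $C$ and large $n$, we have $\E\exp(C\|x+rG\|_2^2)=O(1)$ uniformly in $x\in B_{R+1}$ and $0\leq r\leq L$. So the bounds of Lemma~\ref{lem:hessian} can be integrated.

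By the heat equation and the inequality $|\Delta F|\leq\sqrt N\|\nabla^2F\|_\HS$,
\[
\overline F(x)-F(x)=\frac1{2N}\int_0^{L^2}\E\,\Delta F(x+\sqrt r\,G)\,\dint r=O(\eps_n^{1/2}),\qquad x\in B_{R+1}.
\]
On the same ball, the Hessian of $\overline F-F$ has operator norm $O(1)$. Taylor's formula with a step of length $\eps_n^{1/4}$ in an arbitrary direction then gives
\[
\|\nabla\overline F(x)-\nabla F(x)\|_2=O(\eps_n^{1/4}),\qquad x\in B_R.
\]
Moreover, the Gaussian Poincar\'e inequality, applied to each coordinate of the gradient, implies
\[
\E\|\nabla F(x+LG)-\nabla\overline F(x)\|_2^2\leq\frac{L^2}N\,\E\|\nabla^2F(x+LG)\|_\HS^2=O(\eps_n).
\]
Thus, for large $n$ and all $x\in B_R$, the set $S_x:=\{w\in\R^N:\|\nabla F(w)-\nabla F(x)\|_2<\delta/2\}$ satisfies $\Pro[x+LG\in S_x]\geq\frac12$.

The density of $x+LG$ with respect to the law of $LG$ has second moment $\exp(N\|x\|_2^2/L^2)$. By the Cauchy--Schwarz inequality,
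\[
\Pro[LG\in S_x]\geq\tfrac14\eee^{-NR^2/L^2}.
\]
If the gradients at $x_1,\ldots,x_M\in B_R$ have mutual distances at least $\delta$, then the sets $S_{x_j}$ are disjoint, whence $M\leq4\eee^{NR^2/L^2}$. A maximal such family of gradients is a $\delta$-net. Since $L$ was arbitrary, its cardinality is $\eee^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
Fix $t,R,\delta$ and take the net from Lemma~\ref{lem:net}. Its elements have norm at most $C(t,R)$. Let $\cG_n(t,R,\delta)$ consist of their non-zero real and imaginary parts, normalized and taken with both signs. Integrating $\nabla F_t$ along the segment from $y$ to $x$, we obtain
\begin{equation}\label{eq:lip}
|F_t(x)-F_t(y)|\leq2R\delta+2C(t,R)\max_{g\in\cG_n(t,R,\delta)\cup\{0\}}\langle g,x-y\rangle,\qquad x,y\in B_R.
\end{equation}
Enumerate the rational triples $(t,R,\delta)$ with $R,\delta>0$, and let $\cG_n$ be the union of the sets belonging to the first $k_n$ triples, together with one arbitrary pair of opposite unit vectors. If $k_n\to\infty$ slowly enough, then $\log|\cG_n|=o(N)$.

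Let $x_n,y_n,s_n$ be as in the statement. By \eqref{eq:lip}, $F_t(x_n)-F_t(y_n)\to0$ for every rational $t$, and hence
\[
\widehat{\mu_{x_n}}(t)-\eee^{-s_nt^2/2}\,\widehat{\mu_{y_n}}(t)\to0.
\]
The sequences $\mu_{x_n}$ and $\mu_{y_n}^{(s_n)}$ have bounded second moments and are therefore relatively compact. By \eqref{eq:dust}, their limits agree along every subsequence on which both converge. This proves the proposition.
\end{proof}

\subsection{Large deviations for the couplings}\label{subsec:LDP}

We next express both large deviation bounds in terms of profiles.

\begin{proposition}\label{prop:bounds}
Let $\mu\in\cM$ and $0\leq c<\infty$.
\begin{itemize}
\item[(a)] Let $\pi_n$ be profiles of size $n$, defined for all large even $n$, with $\mu[\pi_n]\to\mu$ and $c(\pi_n)\to c$. Assume that either all $\pi_{n,A}$ belong to one finite set of laws with finite entropy relative to $\rho$, or $\rho=\mathcal N(0,1)$ and all $\pi_{n,A}$ are Gaussian with one fixed variance $s>0$. Then, for every open $O\ni\mu$,
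\[
\liminf_{n\to\infty}\frac1N\log\Pro[\mu_n\in O]\geq-c.
\]
\item[(b)] Assume that $\limsup_n\frac1N\log\Pro[d(\mu_n,\mu)<\delta]\geq-c$ for all $\delta>0$. Then, along a subsequence, there are profiles $\pi_n$ with $\mu[\pi_n]\to\mu$ and $\limsup c(\pi_n)\leq c$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Lower bound:} Put $y_n=y(\pi_n)$ and $s_n=s(\pi_n)$. These sequences are bounded by \eqref{eq:bounded}. Let $\mathbb Q_n:=\bigotimes_A\pi_{n,A}$. Under $\mathbb Q_n$ we have $X=y_n+N^{-1/2}\xi$, where the $\xi_A$ are independent and centered, with laws from a fixed finite set of square-integrable laws.

Given $\eta>0$, truncation and centering give a decomposition $\xi_A=\xi_A'+\xi_A''$ in which the $\xi_A'$ are independent, centered, and bounded by some $K=K(\eta)$, while $\E(\xi_A'')^2\leq\eta$. Hoeffding's inequality and a union bound yield, for each $\delta>0$,
\[
\mathbb Q_n\big[\|N^{-1/2}\xi'\|_*>\delta\big]\leq|\cG_n|\,\eee^{-N\delta^2/(2K^2)}\to0.
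\]
Also, $\E\|N^{-1/2}\xi''\|_*^2\leq\eta$, since $\|\cdot\|_*\leq\|\cdot\|_2$. Hence $\|X-y_n\|_*\to0$ in $\mathbb Q_n$-probability. By the law of large numbers and Chebyshev's inequality, $\|X-y_n\|_2^2-s_n$ and $\langle y_n,X-y_n\rangle$ tend to $0$ in $\mathbb Q_n$-probability as well. Proposition~\ref{prop:topology} now shows that $\mathbb Q_n[\mu_n\in O]\to1$.

Let $\ell_n:=N^{-1}\log(\dint\mathbb Q_n/\dint\rho^{\otimes N})$. Then $\ell_n\to c$ in $\mathbb Q_n$-probability. In the first case this is the law of large numbers. In the Gaussian case it follows from the preceding limits and the identities
\[
\ell_n=\tfrac12\big(\|X\|_2^2-s^{-1}\|X-y_n\|_2^2-\log s\big),\qquad c(\pi_n)=\tfrac12\big(\|y_n\|_2^2+s-1-\log s\big).
\]
For every $\delta>0$, we conclude that
\[
\Pro[\mu_n\in O]\geq\eee^{-N(c+\delta)}\,\mathbb Q_n[\mu_n\in O,\ \ell_n\leq c+\delta]=(1-o(1))\,\eee^{-N(c+\delta)},
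\]
which proves (a).

\vskip1mm
\textbf{Upper bound:} Choose a subsequence and $\delta_n\to0$ such that $\Pro[d(\mu_n,\mu)<\delta_n]\geq\eee^{-N(c+o(1))}$. Fix $R$ with $aR^2-\kappa>c$. Using \eqref{eq:tight} and dividing $[0,R^2]$ into $O(n)$ intervals, we find an event $E_n$ with $\Pro[E_n]\geq\eee^{-N(c+o(1))}$ on which
\begin{equation}\label{eq:event}
d(\mu_X,\mu)<\delta_n,\qquad X\in B_R,\qquad \|X\|_2^2\text{ lies in a fixed interval of length }1/n.
\end{equation}
Let $\E'$ denote expectation conditional on $E_n$. We define finite partitions $\mathcal P_0,\mathcal P_1,\ldots$ of $E_n$, starting with the trivial one. Given $\mathcal P_j$, put $Y_j:=\E'[X|\mathcal P_j]$. Let $g_j$ be the first element of $\cG_n$, in a fixed order, that maximizes $\langle g,X-Y_j\rangle$. The partition $\mathcal P_{j+1}$ is obtained by splitting each cell of $\mathcal P_j$ according to the value of $g_j$. Then $|\mathcal P_j|\leq|\cG_n|^j$ and, as $g_j$ is $\mathcal P_{j+1}$-measurable,
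\[
\E'\|X-Y_j\|_*=\E'\langle g_j,Y_{j+1}-Y_j\rangle\leq\big(\E'\|Y_{j+1}-Y_j\|_2^2\big)^{1/2}.
\]
The sequence $(Y_j)$ is a martingale in $B_R$, so $\sum_j\E'\|Y_{j+1}-Y_j\|_2^2\leq R^2$. Let $k=k(n)\to\infty$ so slowly that $k\log|\cG_n|=o(N)$. For some $j<k$ we then have $\E'\|X-Y_j\|_*\leq R/\sqrt k$.

By Markov's inequality, the cells of $\mathcal P_j$ on which the conditional mean of $\|X-Y_j\|_*$ is at most $2R/\sqrt k$ carry at least half of the probability of $E_n$. One of them, say $\Omega_n$, satisfies
\[
\Pro[\Omega_n]\geq\tfrac12|\cG_n|^{-k}\,\Pro[E_n]\geq\eee^{-N(c+o(1))}.
\]
Let $\pi_{n,A}$ be the law of $J_A$ given $\Omega_n$. Relative entropy with respect to a product measure is superadditive, and so
\[
Nc(\pi_n)\leq\Ent\big(\Pro[\,\cdot\,|\Omega_n]\,\big|\,\Pro\big)=-\log\Pro[\Omega_n]\leq N(c+o(1)).
\]
We have $y(\pi_n)=\E[X|\Omega_n]$ and $s(\pi_n)=\E[\|X\|_2^2\,|\,\Omega_n]-\|y(\pi_n)\|_2^2$. On $\Omega_n$, the vector $X$ takes some value $x_n$ with $\|x_n-y(\pi_n)\|_*\leq2R/\sqrt k$. By \eqref{eq:event},
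\[
\mu_{x_n}\to\mu,\qquad \big|\|x_n\|_2^2-\|y(\pi_n)\|_2^2-s(\pi_n)\big|\leq1/n.
\]
Proposition~\ref{prop:topology} gives $\mu[\pi_n]\to\mu$, which proves (b).
\end{proof}

For Gaussian couplings, the optimization over profiles can be carried out.

\begin{lemma}\label{lem:gauss}
Let $\rho=\mathcal N(0,1)$ and let $\cK$ be a set of laws with finite variance. Consider the following conditions.
\begin{itemize}
\item[(K1)] If $y_n\in\R^N$ have bounded norms, then every limit point of $(\mu_{y_n})$ belongs to $\cK$.
\item[(K2)] For each $\nu\in\cK$ there are $y_n\in\R^N$ with $\mu_{y_n}\to\nu$ and $\|y_n\|_2^2\to m_2(\nu)$.
\end{itemize}
For the sequence $(\mu_n)$ and the function $I_\cK$, condition (K1) implies the large deviation upper bound and (K2) implies the lower bound. Together they imply the LDP with good rate function $I_\cK$.
\end{lemma}

\begin{proof}
Assume (K2) and let $\mu=\nu^{(s)}$ with $\nu\in\cK$ and $s>0$. The profiles $\pi_{n,A}=\mathcal N(\sqrt Ny_{n,A},s)$ satisfy $\mu[\pi_n]\to\mu$ and $c(\pi_n)\to\frac12(m_2(\mu)-1-\log s)$. The lower bound follows from Proposition~\ref{prop:bounds}(a) by taking the supremum over $s$.

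Assume (K1), and let $\mu,c,\pi_n$ be as in Proposition~\ref{prop:bounds}(b). A law with mean $m$ and variance $v$ has entropy at least $\frac12(m^2+v-1-\log v)$ relative to $\mathcal N(0,1)$. By Jensen's inequality,
\[
c(\pi_n)\geq\tfrac12\big(\|y(\pi_n)\|_2^2+s(\pi_n)-1-\log s(\pi_n)\big).
\]
Thus $y(\pi_n)$ is bounded and $s(\pi_n)$ stays in a compact subset of $(0,\infty)$. Along a further subsequence, $s(\pi_n)\to s>0$ and $\mu_{y(\pi_n)}\to\nu\in\cK$. Then $\mu=\nu^{(s)}$ and $m_2(\nu)\leq\liminf\|y(\pi_n)\|_2^2$, so that
\[
c\geq\tfrac12(m_2(\mu)-1-\log s)\geq I_\cK(\mu).
\]
This verifies the first hypothesis of Proposition~\ref{prop:local}, which yields the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (K1) holds for $\cK_q$ by definition. Let $\nu\in\cK_q$ be the weak limit of measures $\mu_{x_j}$, where the $x_j$ may involve arbitrary numbers of fermions. By Proposition~\ref{prop:hyper} and the Paley--Zygmund inequality, $\mu_{x_j}$ gives mass at least $9^{-q}/4$ to $\{\lambda^2\geq\|x_j\|_2^2/2\}$. Tightness therefore forces $\|x_j\|_2$ to be bounded. The fourth moments are then bounded too, whence $m_2(\nu)<\infty$ and $\|x_j\|_2^2\to m_2(\nu)$.

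Let $j=j(n)\to\infty$ so slowly that $x_{j(n)}$ involves at most $n$ fermions, and extend this vector by zeros. This proves (K2), and Lemma~\ref{lem:gauss} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\subsection{Interactions of growing order}

To verify (K2) when $q\to\infty$, we construct Hamiltonians with prescribed spectra.

\begin{lemma}\label{lem:realize}
Let $k\geq1$, $\varphi:\{-1,1\}^k\to\R$, and $n\geq2q$. Let $V_0,\ldots,V_k$ be independent uniform signs.
\begin{itemize}
\item[(a)] If $q>2k$, then the law of $V_0\,\varphi(V_1,\ldots,V_k)$ equals $\mu_y$ for some $y\in\R^N$.
\item[(b)] If $2^k$ divides $q$ and $\varphi$ has mean zero, then the law of $\varphi(V_1,\ldots,V_k)$ equals $\mu_y$ for some $y\in\R^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\varphi(v)=\sum_{S\subset\{1,\ldots,k\}}\varphi_S\prod_{j\in S}v_j$. The matrices $Z_j:=\ii\gamma_{2j-1}\gamma_{2j}$ are commuting Hermitian involutions. We use the fact that commuting Hermitian involutions, all of whose non-empty products have trace zero, are jointly distributed under $\tau$ as independent uniform signs.

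(a) Let $P$ be a product of $q-2k$ distinct fermions with indices larger than $4k$, multiplied by a power of $\ii$ that makes it Hermitian. It commutes with $Z_1,\ldots,Z_{2k}$. Put
\[
H:=\sum_S\varphi_S\,P\prod_{j\in S}Z_j\prod_{j\in\{1,\ldots,k\}\setminus S}Z_{k+j}
=\Big(P\prod_{j=1}^kZ_{k+j}\Big)\,\varphi(Z_1Z_{k+1},\ldots,Z_kZ_{2k}).
\]
Every monomial in the sum is Hermitian and of degree $q$, hence of the form $\pm\Psi_A$. The right-hand side has the required distribution.

(b) For each non-empty $T\subset\{1,\ldots,k\}$, let $Q_T$ be a product of $q/2^k$ of the $Z_j$, with disjoint sets of factors for different $T$. This uses fewer than $2q$ fermions. Define
\[
M_S:=\prod_{T:\,|S\cap T|\text{ odd}}Q_T .
\]
Then $M_SM_{S'}=M_{S\triangle S'}$. For $S\neq\emptyset$ the product has $2^{k-1}$ factors, so $M_S$ has degree $q$ and trace zero. Since $\varphi_\emptyset=0$, the Hamiltonian $\sum_S\varphi_SM_S=\varphi(M_{\{1\}},\ldots,M_{\{k\}})$ is as required.
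\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\nu$ have finite variance. Averaging its quantile function over the dyadic intervals of length $2^{-k}$ produces laws of the form $\text{Law}(\varphi(V_1,\ldots,V_k))$. They have the same mean as $\nu$, are symmetric if $\nu$ is, and converge to $\nu$ together with their second moments. Letting $k\to\infty$ slowly in Lemma~\ref{lem:realize}, we obtain (K2) for $\cS$ whenever $q_n\to\infty$, and for $\cC$ in case (iii).

Condition (K1) always holds for $\cC$, because the mean is preserved under weak limits with bounded second moments. By \eqref{eq:sym}, it holds for $\cS$ in cases (i) and (ii). Lemma~\ref{lem:gauss} therefore gives the LDP with rate $I_\cS$ in cases (i) and (ii), and with rate $I_\cC$ in case (iii).

It remains to evaluate \eqref{eq:rate}. For odd $q$, a measure $\mu\in\cS$ equals $\nu^{(s)}$ for some $\nu\in\cS$ exactly when $\lambda^2\geq s$ on its support. For even $q$, if $\mu=\nu*\mathcal N(0,s)$, then $\nu$ belongs to $\cS$, respectively $\cC$, if and only if $\mu$ does. This gives the three formulas.

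For the last assertion, let $\widetilde\mu$ be the average of $\mu$ and its reflection, so that $\widetilde\mu_n$ is the spectral distribution of $H_n\oplus(-H_n)$. For arbitrary even $q_n\to\infty$, we have shown that $(\mu_n)$ satisfies the upper bound with $I_\cC$ and the lower bound with $I_\cS$. The map $\mu\mapsto\widetilde\mu$ is continuous, fixes $\cS$, preserves $m_2$, and commutes with Gaussian convolution. In particular, $I_\cS(\widetilde\mu)\leq I_\cC(\mu)$. Applying the two bounds to preimages of closed and open sets gives both bounds for $(\widetilde\mu_n)$ with $I_\cS$, which is a good rate function by (ii).
\end{proof}

\subsection{Sub-Gaussian couplings}

Proposition~\ref{prop:bounds}(b) produces profiles only along a subsequence. To obtain a matching lower bound, we copy a given profile to all larger sizes.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\textbf{Upper bound:} By Proposition~\ref{prop:bounds}(b) and the definition of $I^\rho$, the first hypothesis of Proposition~\ref{prop:local} holds with $I=I^\rho$.

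\vskip1mm
\textbf{Lower bound:} Fix a profile $\pi$ of size $n_0$ with $c(\pi)<\infty$. For $n\geq n_0$ let $b:=\lfloor n/n_0\rfloor$, and consider the consecutive blocks $T_i:=\{(i-1)b+1,\ldots,ib\}$ for $1\leq i\leq n_0$. We define a profile $\pi_n$ of size $n$ as follows. If the $q$-element set $A'$ consists of one element from each block $T_i$ with $i\in A$, put $\pi_{n,A'}:=\pi_A$. For all other $A'$, put $\pi_{n,A'}:=\rho$. The proportion of sets of the first kind is
\[
\theta_n:=b^q\binom{n_0}q\Big/\binom nq\ \xrightarrow[n\to\infty]{}\ \theta:=\prod_{i=0}^{q-1}\Big(1-\frac i{n_0}\Big).
\]

The matrices $\gamma_i':=b^{-1/2}\sum_{j\in T_i}\gamma_j$ are Hermitian and satisfy the same anticommutation relations as the $\gamma_i$. Their ordered products $\gamma_D'$ have trace zero for $D\neq\emptyset$. Since the blocks are consecutive, the sum of $\gamma_{A'}$ over the sets $A'$ associated with $A$ equals $b^{q/2}\gamma'_A$. Consequently,
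\[
\mu_{y(\pi_n)}=\mu_{\sqrt{\theta_n}\,y(\pi)},\qquad s(\pi_n)=\theta_ns(\pi)+1-\theta_n,\qquad c(\pi_n)=\theta_nc(\pi).
\]
Thus $\mu[\pi_n]$ converges to
\[
\mu'[\pi]:=\big(\mu_{\sqrt\theta\,y(\pi)}\big)^{(\theta s(\pi)+1-\theta)}.
\]
Only finitely many laws occur in the profiles $\pi_n$, so Proposition~\ref{prop:bounds}(a) gives
\begin{equation}\label{eq:blowup}
\liminf_{n\to\infty}\frac1N\log\Pro[\mu_n\in O]\geq-\theta c(\pi)\geq-c(\pi)\qquad\text{for every open }O\ni\mu'[\pi].
\end{equation}

\vskip1mm
\textbf{Completing the proof.} Let $I^\rho(\mu)<c<\infty$. There are profiles $\pi^j$ of sizes tending to infinity with $\mu[\pi^j]\to\mu$ and $c(\pi^j)\leq c$. By \eqref{eq:bounded}, $\|y(\pi^j)\|_2$ and $s(\pi^j)$ are bounded. The corresponding values of $\theta$ tend to $1$, and hence $\mu'[\pi^j]\to\mu$. Any open $O\ni\mu$ therefore contains some $\mu'[\pi^j]$, and \eqref{eq:blowup} yields
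\[
\liminf_{n\to\infty}\frac1N\log\Pro[\mu_n\in O]\geq-c.
\]
Letting $c\downarrow I^\rho(\mu)$ verifies the second hypothesis of Proposition~\ref{prop:local}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Austin} T.~Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} 47, 2019.

\bibitem{BM} A.~Basak and S.~Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem{BAG} G.~Ben Arous and A.~Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108, 1997.

\bibitem{CL} E.~A. Carlen and E.~H. Lieb. Optimal hypercontractivity for Fermi fields and related non-commutative integration inequalities. \emph{Comm. Math. Phys.} 155, 1993.

\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.

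\bibitem{CV} S.~Chatterjee and S.~R.~S. Varadhan. Large deviations for random matrices. \emph{Commun. Stoch. Anal.} 6, 2012.

\bibitem{Cotler} J.~S. Cotler et al. Black holes and random matrices. \emph{J. High Energy Phys.} 2017(5):118, 2017.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{Eldan} R.~Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28, 2018.

\bibitem{ES} L.~Erd\H os and D.~Schr\"oder. Phase transition in the density of states of quantum spin glasses. \emph{Math. Phys. Anal. Geom.} 17, 2014.

\bibitem{FTW1} R.~Feng, G.~Tian, and D.~Wei. Spectrum of SYK model. \emph{Peking Math. J.} 2, 2019.

\bibitem{FTW2} R.~Feng, G.~Tian, and D.~Wei. Spectrum of SYK model II: central limit theorem. \emph{Random Matrices Theory Appl.} 10, 2021.

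\bibitem{FTW3} R.~Feng, G.~Tian, and D.~Wei. Spectrum of SYK model III: large deviations and concentration of measures. \emph{Random Matrices Theory Appl.} 9, 2020.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem{JKP} S.~G.~G. Johnston, Z.~Kabluchko, and J.~Prochno. Projections of the uniform distribution on the cube -- a large deviation perspective. \emph{Studia Math.} 264, 2022.

\bibitem{KP} Z.~Kabluchko and J.~Prochno. Large deviations for random matrices in the orthogonal group and Stiefel manifold with applications to random projections of product distributions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.

\bibitem{MS} J.~Maldacena and D.~Stanford. Remarks on the Sachdev--Ye--Kitaev model. \emph{Phys. Rev. D} 94, 2016.

\bibitem{SY} S.~Sachdev and J.~Ye. Gapless spin-fluid ground state in a random quantum Heisenberg magnet. \emph{Phys. Rev. Lett.} 70, 1993.

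\end{thebibliography}

\end{document}
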